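\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The second-order term in the multivariate central limit theorem for convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_n$ be a standardised sum of $n$ independent and identically distributed random vectors. We determine $\E f(W_n)$ up to an error $o(n^{-1})$, uniformly over convex functions $f$ of given polynomial growth. Only moments are assumed, and four suffice when $f$ grows at most quartically. We need neither smoothness of $f$ nor Cram\'er's condition. The two-term Edgeworth expansion has to be corrected by the error of a Gaussian Riemann sum, and this correction can be omitted for every $f$ exactly when no linear functional of the summands is lattice valued. For homogeneous $f$, and in particular for every norm, we evaluate the correction as a series of Bernoulli polynomials. For lattice summands and even piecewise polynomial $f$, we obtain a complete expansion in integer powers of $n^{-1}$. As an application, we prove that the skewness and kurtosis of the discrete total variation statistic converge at rate $n^{-1}$, which Bani\'c and Elezovi\'c observed numerically and left open for three or more cells.
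\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ random vectors in $\R^d$ with mean zero and identity covariance matrix. Put $W_n=n^{-1/2}\sum_{i=1}^nX_i$, and let $Z$ be a standard normal vector, with density $\phi$. In this paper, we find the term of order $n^{-1}$ in $\E f(W_n)$ when $f$ is convex. If $f$ is also even, this is the leading error of the normal approximation. We have two aims. The first is a general expansion that covers lattice, partly lattice and non-lattice distributions at once. The second is to settle a question about the moments of a goodness-of-fit statistic that is a non-differentiable function of discrete data.

\subsection{Convex statistics of sums of random vectors}

We begin with the statistics to which the theory will be applied.

\subsubsection{Norms}

For a norm $g$ on $\R^d$, the quantity $n^{-1/2}\E g(W_n)$ is the risk of the sample mean under the loss $g$. Its second-order term can depend on the arithmetic of $n$. If $d=1$ and $X=\pm1$, then Stirling's formula gives
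\begin{equation}\label{srw}
\E|W_n|=\sqrt{\frac2\pi}\,\Big(1-\frac{(-1)^n}{4n}\Big)+o(n^{-1}),
\end{equation}
whereas the formal Edgeworth expansion predicts the factor $1+\frac1{12n}$.

\subsubsection{The discrete total variation and transport statistics}

Let $N_1,\ldots,N_r$ be the cell counts in $n$ multinomial trials with positive probabilities $p_1,\ldots,p_r$. Given a connected simple graph on the cells, with edge set $\mathcal E$, define
\begin{equation}\label{dtv}
T_n=\sum_{\{j,k\}\in\mathcal E}|N_j-N_k-n(p_j-p_k)|.
\end{equation}
The path and the cycle give the linear and cyclic discrete total variation statistics of Bani\'c and Elezovi\'c \cite{be2,be}. From exact tables under the uniform null, they found that the skewness and excess kurtosis appear to approach their limits at rate $n^{-1}$. They proved this for $r=2$, where the coefficients depend on the parity of $n$. For $r\geq3$ they gave a symmetry heuristic and left the statement unproved (\cite{be}, Numerical observation 5.1). The mean and variance had been treated earlier; see \cite{be2} and the references in \cite{be}.

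Another example is the Wasserstein distance between the empirical and true distributions on a finite metric space. Its limit law was found by Sommerfeld and Munk \cite{sm}.

\subsubsection{Existing expansions}

The two-term Edgeworth expansion of $\E f(W_n)$ has error $o(n^{-1})$ in two classical situations. One is that $X$ satisfies Cram\'er's condition (\cite{br}, Section 20), which excludes all discrete distributions. The other, due to G\"otze and Hipp \cite{gh}, is that $f$ is twice continuously differentiable and satisfies growth conditions. If no linear functional of $X$ is lattice valued, the classical theory for non-smooth $f$ gives one term with error $o(n^{-1/2})$; see Esseen \cite{esseen} and \cite{br}, Section 20. If $X$ is carried by a lattice, local expansions (\cite{br}, Section 22) reduce the problem to sums over lattice points, which then remain to be evaluated.

For $d=1$, absolute moments were studied by von Bahr \cite{vb}, and a one-term expansion for the functions $(x-t)_+$ was given by El Karoui and Jiao \cite{ej}. The vanishing of the $n^{-1/2}$ term under central symmetry was already used in \cite{esseen}, and Gaunt \cite{gaunt} gave explicit $O(n^{-1})$ bounds for smooth even functions.

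We know of no earlier result that identifies the $n^{-1}$ term for general convex functions, or for general norms, when $d\geq2$ and the distribution is arbitrary. Theorems \ref{main} and \ref{hom} do so. Theorem \ref{thmdtv} answers the question of \cite{be}, and shows that for $r\geq3$ the leading coefficients do not depend on the residue class of $n$.

\subsection{Elements of the method}

We add to $W_n$ an independent vector $\varepsilon V/\sqrt n$ whose characteristic function has compact support, and expand
\[
F(\varepsilon)=\E f(W_n+\varepsilon V/\sqrt n)
\]
for fixed $\varepsilon>0$. Low frequencies are treated by repeated replacement of summands by normal vectors, following Lindeberg and Bergstr\"om \cite{berg}. Each frequency at which the characteristic function of $X$ has modulus one contributes a modulated copy of the low-frequency part.

The added vector must then be removed. A Lipschitz estimate would cost $\varepsilon n^{-1/2}$, which is too much. However, $F$ is convex, and so its increment near $0$ is controlled by $F(2)-F(1)$. Both of these values are smoothed, and their difference is $O(n^{-1})$. The cost is therefore only $O(\varepsilon n^{-1})$.

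\subsection{Outline of the paper}

Section 2.1 contains the preliminary lemmas. In Section 2.2, we prove the expansion for convex functions (Theorem \ref{main}) and evaluate it for homogeneous functions (Theorem \ref{hom}). Section 2.3 gives expansions of all orders (Theorem \ref{all}). In Section 3, we apply these results to norms and to the two multinomial statistics.

\section{General expansions for $\E f(W_n)$}

\subsection{Preliminary lemmas}

Fix $s\geq4$ and assume that $\E|X|^s<\infty$. Put $w(x)=(1+|x|)^s$, and let $\mathcal C_s$ be the class of convex functions $f:\R^d\to\R$ with $|f|\leq w$. For a complex measure or an integrable function $\nu$, write
\[
\|\nu\|=\int w\dd|\nu|,\qquad \hat\nu(t)=\int \e^{\ii\ip tx}\nu(\mathrm dx).
\]
Then $\|\nu*\nu'\|\leq\|\nu\|\|\nu'\|$. We denote the Schwartz space by $\mathcal S$, and for $k\in\mathcal S$ we put $k_n(x)=n^{d/2}k(\sqrt nx)$. Constants may depend on $d$, $s$, the law $\mu$ of $X$ and any fixed kernels, but not on $n$ or on $f\in\mathcal C_s$.

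Introduce the differential operators
\[
A_3=-\tfrac16\E\ip X\nabla^3,\qquad A_4=\tfrac1{24}\big(\E\ip X\nabla^4-3\Delta^2\big).
\]
The first two Edgeworth polynomials are defined by $P_1\phi=A_3\phi$ and $P_2\phi=(A_4+\frac12A_3^2)\phi$. Thus $P_1$ is odd and $P_2$ is even. We write
\[
\psi_n=(1+n^{-1/2}P_1+n^{-1}P_2)\phi.
\]

The set $\Lambda=\{\xi:|\hat\mu(\xi)|=1\}$ consists of those $\xi$ for which $\e^{\ii\ip\xi X}$ is almost surely constant. It is a group, and it is discrete because the covariance matrix is non-singular. Let
\[
H=\{x:\ip\xi x\in2\pi\Z\text{ for all }\xi\in\Lambda\}.
\]
This is the closed group generated by the differences of points in the support of $\mu$. It is the direct sum of a lattice in $\mathrm{span}\,\Lambda$ and the orthogonal complement of that span. If $b$ is in the support of $\mu$, then $W_n$ takes values in $H_n=n^{-1/2}(nb+H)$.

Let $m_n$ be the uniform measure on $H_n$ with mean density one. That is, $m_n$ is counting measure times the volume of a fundamental cell in the lattice directions, and Lebesgue measure in the remaining directions. The Poisson summation formula reads
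\begin{equation}\label{poisson}
\int u\dd m_n=\sum_{\xi\in\Lambda}\int u\,e_{n,\xi}\dd x\quad(u\in\mathcal S),\qquad e_{n,\xi}(x)=\hat\mu(\xi)^n\e^{-\ii\sqrt n\ip\xi x}.
\end{equation}
Note that $e_{n,\xi}=1$ on $H_n$. Finally, define the Riemann sum error
\begin{equation}\label{Rn}
R_n(f)=\int f\phi\dd m_n-\int f\phi\dd x.
\end{equation}
If $\Lambda=\{0\}$, then $m_n$ is Lebesgue measure and $R_n=0$.

Our first two lemmas contain everything that we use about convexity.

\begin{lemma}\label{osc}
Let $f\in\mathcal C_s$. Then $\Delta f$ is a non-negative measure, and
\begin{equation}\label{mass}
\Delta f(B(x,\delta))\leq Cw(x)\delta^{d-1},\qquad x\in\R^d,\ 0<\delta\leq1.
\end{equation}
For fixed $\xi\in\Lambda\setminus\{0\}$, uniformly over $u$ in a bounded subset of $\mathcal S$,
\begin{equation}\label{parts}
\int fu\,e_{n,\xi}\dd x=-\frac1{n|\xi|^2}\int u\,e_{n,\xi}\dd\Delta f+O(n^{-3/2}).
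\end{equation}
\end{lemma}

\begin{proof}
The gradient of a convex function at $x$ is bounded by its oscillation on $B(x,1)$, so $|\nabla f|\leq Cw$ almost everywhere. The distributional Hessian is a measure with values in the non-negative definite matrices, so $|\partial_i\partial_jf|\leq\Delta f$. Take a smooth $\eta\geq0$ that equals $1$ on $B(x,\delta)$, vanishes outside $B(x,2\delta)$ and satisfies $|\nabla\eta|\leq C/\delta$. Then (\ref{mass}) follows from
\begin{equation}\label{cutoff}
\Delta f(B(x,\delta))\leq\int\eta\dd\Delta f=-\int\ip{\nabla\eta}{\nabla f}\dd y.
\end{equation}

Since $\Delta e_{n,\xi}=-n|\xi|^2e_{n,\xi}$, the left-hand side of (\ref{parts}) equals $-(n|\xi|^2)^{-1}\int e_{n,\xi}\dd\Delta(fu)$. We have $\Delta(fu)=u\Delta f+v$, where $v=2\ip{\nabla f}{\nabla u}+f\Delta u$. By the bounds above, $v$ is integrable and its distributional gradient is a measure of bounded total mass. One more integration by parts gives $\int v\,e_{n,\xi}\dd x=O(n^{-1/2})$.
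\end{proof}

\begin{lemma}\label{unsmooth}
Let $f\in\mathcal C_s$, let $\nu$ be a non-negative measure with $\|\nu\|<\infty$, and let $Y$ be a symmetric random vector with $\E|Y|^s<\infty$. Put $F(\varepsilon)=\int\E f(x+\varepsilon Y)\,\nu(\mathrm dx)$. Then
\[
0\leq F(\varepsilon)-F(0)\leq\varepsilon\big(F(2)-F(1)\big),\qquad0\leq\varepsilon\leq1.
\]
\end{lemma}

\begin{proof}
The function $F$ is convex and even, so it is smallest at $0$. Its slope over $[0,\varepsilon]$ is at most its slope over $[1,2]$.
\end{proof}

We next treat the low frequencies. Let $Q_n$ be the law of $W_n$.

\begin{lemma}\label{low}
There is a ball $\Omega$ centred at the origin such that, whenever $k\in\mathcal S$ and $\hat k$ is supported in $\Omega$,
\[
\|Q_n*k_n-\psi_n*k_n\|=o(n^{-1}).
\]
\end{lemma}

\begin{proof}
Let $\mu_n$ and $\gamma_n$ be the laws of $X/\sqrt n$ and $Z/\sqrt n$, and put
\[
u_{j,l}=\mu_n^{*j}*\gamma_n^{*l}*k_n.
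\]
Rosenthal's inequality gives $\|\mu_n^{*j}\|+\|\gamma_n^{*j}\|\leq C$ for $j\leq n$. Also $\|k_n\|\leq\|k\|$. We first show that, for every multi-index $\alpha$,
\begin{equation}\label{smooth}
\|D^\alpha u_{j,l}\|\leq C_\alpha\qquad\text{if }n/2\leq j+l\leq n.
\end{equation}
If $l\geq n/4$, we put the derivatives on the normal factor. Suppose then that $j\geq n/4$.

The origin is interior to the convex hull of finitely many points in the support of $\mu$. Condition $\mu$ on a small ball around each of these points. The origin is still interior to the convex hull of the conditional means. A suitable mixture $\mu'$ of the conditional laws therefore has mean zero, compact support and non-singular covariance matrix. For some $a\in(0,1)$ we have $\mu=a\mu'+(1-a)\mu''$, where $\mu''$ is a probability measure with mean zero and finite $s$-th moment. Choose $\Omega$ so that $|\widehat{\mu'}(t)|\leq\e^{-c|t|^2}$ on $\Omega$. With $\mu'_n$ and $\mu''_n$ scaled like $\mu_n$, and $M\sim\mathrm{Bin}(j,a)$,
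\[
\mu_n^{*j}=\E\big[(\mu'_n)^{*M}*(\mu''_n)^{*(j-M)}\big].
\]
Both factors have bounded norm. The event $M<an/8$ has exponentially small probability, and on it we put the derivatives on $k_n$, at a polynomial cost.

Suppose that $M\geq an/8$. The first derivatives of $t\mapsto\widehat{\mu'}(t/\sqrt n)$ are $O(|t|/n)$, and its higher derivatives are $O(1/n)$. Hence, for every $\beta$,
\[
\big|D^\beta\big[\widehat{\mu'}(t/\sqrt n)^M\,\hat k(t/\sqrt n)\big]\big|\leq C_\beta(1+|t|)^{|\beta|}\e^{-c'|t|^2}.
\]
Thus $(\mu'_n)^{*M}*k_n$ stays in a bounded subset of $\mathcal S$, and (\ref{smooth}) follows.

For a smooth function $v$, put $\|v\|_5=\max_{|\alpha|\leq5}\|D^\alpha v\|$. The difference between $v(\cdot-y)$ and its Taylor polynomial of degree four in $y$ has norm at most $C|y|^5\|v\|_5$ if $|y|\leq1$, and at most $C|y|^s\|v\|_5$ if $|y|>1$. By dominated convergence,
\[
n^{-5/2}\E\big[|X|^5;|X|\leq\sqrt n\big]+n^{-s/2}\E\big[|X|^s;|X|>\sqrt n\big]=o(n^{-2}),
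\]
and the same holds for $Z$. The first two moments of $X$ and $Z$ agree, so
\begin{equation}\label{taylor}
\big\|(\mu_n-\gamma_n)*v-n^{-3/2}A_3v-n^{-2}A_4v\big\|\leq o(n^{-2})\|v\|_5.
\end{equation}

We now apply (\ref{smooth}) and (\ref{taylor}) to the identity
\[
u_{j,l}=u_{0,j+l}+\sum_{i=0}^{j-1}(\mu_n-\gamma_n)*u_{i,j+l-1-i}.
\]
Let $u=\phi*k_n$. The $O$-terms below hold in the norm $\|\cdot\|$ after any fixed number of differentiations, uniformly in $j$. We have $u_{0,m}=u+O(n^{-1})$ for $n-2\leq m\leq n$. The identity gives, in turn,
\begin{align*}
u_{j,l}&=u+O(n^{-1/2})&&\text{if }j+l=n-2,\\
u_{j,l}&=u+jn^{-3/2}A_3u+O(n^{-1})&&\text{if }j+l=n-1.
\end{align*}
A third application, with $u_{0,n}=u$, shows that
\[
u_{n,0}=u+\sum_{i=0}^{n-1}\big(n^{-3/2}A_3u+in^{-3}A_3^2u+n^{-2}A_4u\big)+o(n^{-1})=\psi_n*k_n+o(n^{-1})
\]
in norm. Since $u_{n,0}=Q_n*k_n$, the lemma is proved.
\end{proof}

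Fix a radial probability density $K\in\mathcal S$ with identity covariance matrix, such that $\hat K$ has compact support. One can take the square of the Fourier transform of a smooth radial bump function, normalised and rescaled. Let $V$ have density $K$ and be independent of the $X_i$. For $\varepsilon>0$, define
\begin{equation}\label{L}
L_{n,\varepsilon}(f)=\int\bigg(\frac{\varepsilon^2}2-\sum_{\xi\in\Lambda\setminus\{0\}}\frac{\hat K(\varepsilon\xi)}{|\xi|^2}\,e_{n,\xi}\bigg)\phi\dd\Delta f.
\end{equation}
The sum has finitely many non-zero terms. By (\ref{mass}), for fixed $\varepsilon$ the quantity $L_{n,\varepsilon}(f)$ is bounded uniformly in $n$ and $f\in\mathcal C_s$.

\begin{lemma}\label{smoothed}
For fixed $\varepsilon>0$, uniformly over $f\in\mathcal C_s$,
\begin{align}
\E f(W_n+\varepsilon V/\sqrt n)&=\int f\psi_n\dd x+\frac{L_{n,\varepsilon}(f)}n+o(n^{-1}),\label{s1}\\
\int\E f(x+\varepsilon V/\sqrt n)\,\phi(x)\,m_n(\mathrm dx)&=\int f\phi\dd x+\frac{L_{n,\varepsilon}(f)}n+o(n^{-1}).\label{s2}
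\end{align}
\end{lemma}

\begin{proof}
Shrink $\Omega$ so that the balls $2\Omega+\xi$, $\xi\in\Lambda$, are disjoint. Let $\chi$ be smooth, supported in $\Omega$ and equal to $1$ near the origin. Define $k^\xi\in\mathcal S$ by $\widehat{k^\xi}(t)=\chi(t)\hat K(\varepsilon(t+\xi))$. Only finitely many $k^\xi$ are non-zero, and the density of $\varepsilon V$ is
\[
\sum_{\xi\in\Lambda}\e^{-\ii\ip\xi x}k^\xi(x)+\rho(x),
\]
where $\rho\in\mathcal S$ and $\hat\rho$ has compact support disjoint from $\Lambda$. If a finite measure $\nu$ is carried by $H_n$, then its convolution with the law of $\varepsilon V/\sqrt n$ has density
\begin{equation}\label{split}
\sum_{\xi\in\Lambda}e_{n,\xi}\cdot(\nu*k_n^\xi)+\nu*\rho_n.
\end{equation}

Take $\nu=Q_n$. Choose $\tau\in\mathcal S$ such that $0\leq\hat\tau\leq1$, $\hat\tau=1$ on the support of $\hat\rho$, and $\hat\tau$ has compact support disjoint from $\Lambda$. Then
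\[
\|Q_n*\rho_n\|\leq\|\mu^{*n}*\rho\|=\|(\mu*\tau)^{*n}*\rho\|.
\]
Since $w$ has polynomial growth, the characters of the convolution algebra $L^1(w\dd x)$ are the maps $v\mapsto\hat v(t)$, $t\in\R^d$ (see \cite{kan}, Section 2.8). The spectral radius of $\mu*\tau$ is therefore $\max|\hat\mu\hat\tau|<1$, and $\|Q_n*\rho_n\|$ is exponentially small.

By Lemma \ref{low}, we may replace each $Q_n*k_n^\xi$ in (\ref{split}) by $\psi_n*k_n^\xi$, with an error of norm $o(n^{-1})$. The kernel $k^0$ has the same moments as $\varepsilon V$, and $k^\xi$ has integral $\hat K(\varepsilon\xi)$. Taylor's formula gives, in every seminorm of $\mathcal S$,
\[
\psi_n*k_n^0=\psi_n+\frac{\varepsilon^2}{2n}\Delta\phi+O(n^{-3/2}),\qquad\psi_n*k_n^\xi=\hat K(\varepsilon\xi)\phi+O(n^{-1/2}).
\]
Integrate (\ref{split}) against $f$. Using $\int f\Delta\phi\dd x=\int\phi\dd\Delta f$ for $\xi=0$, and (\ref{parts}) for $\xi\neq0$, we obtain (\ref{s1}).

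Now take $\nu=\phi\,m_n$. By (\ref{poisson}),
\[
\hat\nu(t)=\sum_{\xi\in\Lambda}\hat\mu(\xi)^n\e^{-|t-\sqrt n\xi|^2/2}.
\]
In view of the supports of $\hat\rho$ and $\chi$, the functions $\nu*\rho_n$ and $\nu*k_n^\xi-\phi*k_n^\xi$ are exponentially small in every seminorm of $\mathcal S$. The preceding calculation, with $\phi$ in place of $\psi_n$, gives (\ref{s2}).
\end{proof}

\subsection{Approximation theorems for convex $f$}

Combining Lemmas \ref{unsmooth} and \ref{smoothed} gives our main result.

\begin{theorem}\label{main}
Suppose that $\E|X|^s<\infty$ for some $s\geq4$. Then, uniformly over $f\in\mathcal C_s$,
\begin{equation}\label{maineq}
\E f(W_n)=\E f(Z)+\frac{\E[f(Z)P_1(Z)]}{\sqrt n}+\frac{\E[f(Z)P_2(Z)]}n+R_n(f)+o(n^{-1}),
\end{equation}
and $R_n(f)=O(n^{-1})$.
\end{theorem}

\begin{proof}
Let $F(\varepsilon)$ denote the left-hand side of either (\ref{s1}) or (\ref{s2}). Lemma \ref{smoothed}, with $\varepsilon=1$ and $\varepsilon=2$, gives $F(2)-F(1)\leq C/n$. By Lemma \ref{unsmooth}, we have $0\leq F(\varepsilon)-F(0)\leq C\varepsilon/n$ for $0<\varepsilon\leq1$, where $C$ does not depend on $\varepsilon$. A second use of Lemma \ref{smoothed} yields
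\begin{align}
\limsup_{n\to\infty}\sup_{f\in\mathcal C_s}\Big|n\Big(\E f(W_n)-\int f\psi_n\dd x\Big)-L_{n,\varepsilon}(f)\Big|&\leq C\varepsilon,\nonumber\\
\limsup_{n\to\infty}\sup_{f\in\mathcal C_s}\big|nR_n(f)-L_{n,\varepsilon}(f)\big|&\leq C\varepsilon.\label{RL}
\end{align}
Taking $\varepsilon=1$ in (\ref{RL}) shows that $R_n(f)=O(n^{-1})$. To obtain (\ref{maineq}), eliminate $L_{n,\varepsilon}(f)$ by the triangle inequality and let $\varepsilon\downarrow0$.
\end{proof}

When $f$ is homogeneous, $R_n(f)$ can be evaluated. Call a unit vector $\theta$ a \emph{lattice direction} if $\ip\theta X\in h(a+\Z)$ almost surely for some $h>0$ and $a\in\R$. Let $h_\theta$ be the largest such $h$, and let $a_\theta$ be a corresponding $a$. Let $\Theta$ contain one vector from each pair $\pm\theta$ of lattice directions. The non-zero points of $\Lambda$ are then
\begin{equation}\label{dirs}
\xi=2\pi l\theta/h_\theta\quad(\theta\in\Theta,\ l\in\Z\setminus\{0\}),\qquad\text{with}\quad\hat\mu(\xi)=\e^{2\pi\ii la_\theta}.
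\end{equation}
Put
\[
J_f(\theta)=\int_{\theta^\perp}\phi\dd\Delta f.
\]
If $f$ is piecewise smooth, this is the integral over $\theta^\perp$ of $\phi$ times the jump in the normal derivative of $f$. We write $B_k$ for the Bernoulli polynomials, so that $B_2(x)=x^2-x+\frac16$, and $\{x\}$ for the fractional part of $x$.

\begin{theorem}\label{hom}
Let $f$ be convex and positively homogeneous of degree $q\geq1$, and suppose that $\E|X|^{\max(4,q)}<\infty$. Then (\ref{maineq}) holds, with
\begin{equation}\label{bern}
R_n(f)=-\frac1{2n}\sum_{\theta\in\Theta}h_\theta^2B_2(\{na_\theta\})J_f(\theta)+o(n^{-1}).
\end{equation}
The series converges absolutely, uniformly in $n$.
\end{theorem}

\begin{proof}
A positive multiple of $f$ lies in $\mathcal C_s$ with $s=\max(4,q)$, so Theorem \ref{main} applies.

A bounded part of a subspace of codimension two can be covered by $O(\delta^{2-d})$ balls of radius $\delta$. By (\ref{mass}), such a subspace is null for $\Delta f$. Distinct hyperplanes thus overlap in null sets, and
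\[
\sum_{\theta\in\Theta}J_f(\theta)\leq\int\phi\dd\Delta f<\infty.
\]
The $h_\theta$ are bounded because $\Lambda$ is discrete. This proves the convergence assertion. By (\ref{dirs}), it also shows that $\sum_{\xi\neq0}|\xi|^{-2}J_f(\xi/|\xi|)<\infty$, where sums over $\xi$ run through $\Lambda$.

Homogeneity gives $\Delta f(tA)=t^{q+d-2}\Delta f(A)$ for $t>0$. In polar coordinates $x=t\omega$ on $\R^d\setminus\{0\}$, it follows that $\Delta f=t^{q+d-3}\dd t\,\lambda(\mathrm d\omega)$ for a finite measure $\lambda$ on the sphere. (If $d=q=1$, then $\lambda=0$.) Apply the Riemann--Lebesgue lemma on each ray with $\ip\xi\omega\neq0$. By dominated convergence,
\[
\int\e^{-\ii\sqrt n\ip\xi x}\phi\dd\Delta f\longrightarrow J_f(\xi/|\xi|),\qquad\xi\neq0.
\]
Hence, for fixed $\varepsilon$,
\[
L_{n,\varepsilon}(f)=\frac{\varepsilon^2}2\int\phi\dd\Delta f-\sum_{\xi\neq0}\hat K(\varepsilon\xi)\frac{\hat\mu(\xi)^n}{|\xi|^2}J_f(\xi/|\xi|)+o(1).
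\]
As $\varepsilon\downarrow0$, the sum converges, uniformly in $n$, to the same sum without the factor $\hat K(\varepsilon\xi)$. So (\ref{RL}) gives
\[
nR_n(f)=-\sum_{\xi\neq0}\frac{\hat\mu(\xi)^n}{|\xi|^2}J_f(\xi/|\xi|)+o(1).
\]
We conclude by using (\ref{dirs}) and the identity $\sum_{l\neq0}l^{-2}\e^{2\pi\ii lx}=2\pi^2B_2(\{x\})$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item The uncorrected Edgeworth expansion has error $o(n^{-1})$ for every $f\in\mathcal C_s$ if and only if there is no lattice direction. If there is none, then $R_n=0$. If $\theta$ is one, take $f(x)=|\ip\theta x|$. Then
\[
nR_n(f)=-(2\pi)^{-1/2}h_\theta^2B_2(\{na_\theta\})+o(1),
\]
and $B_2(\{na_\theta\})\to\frac16$ along a subsequence.

\item For $X=\pm1$ and $f(x)=|x|$, we have $h_\theta=2$, $a_\theta=\frac12$ and $\E[f(Z)P_2(Z)]=\frac1{12}\sqrt{2/\pi}$. This recovers (\ref{srw}).

\item Both theorems concern a fixed distribution in a fixed dimension. We do not obtain a rate for the $o(n^{-1})$ remainder in this generality.
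\end{enumerate}
\end{remark}

\subsection{Expansions of all orders for piecewise polynomial $f$}

Suppose now that $H$ is a lattice of rank $d$, whose fundamental cell has volume $|H|$, and that $X$ has moments of all orders. The local Edgeworth expansion (\cite{br}, Theorem 22.1) states that, for all positive integers $M$ and $q$,
\begin{equation}\label{local}
\sup_{x\in H_n}(1+|x|)^q\bigg|\frac{n^{d/2}}{|H|}\mathbb P(W_n=x)-\sum_{j=0}^Mn^{-j/2}P_j(x)\phi(x)\bigg|=O(n^{-(M+1)/2}).
\end{equation}
Here $P_0=1$, and the polynomial $P_j$ has the parity of $j$. Euler--Maclaurin expansions for Riemann sums over polyhedra are well known; see \cite{bv,gs}. We use an elementary version, arranged so that opposite cones can be paired.

\begin{theorem}\label{all}
Let $X$ be as above, and let $f$ be continuous and even. Suppose that $f$ is a polynomial on each chamber of a finite arrangement of linear hyperplanes, each of which is spanned by vectors of $H$. Then, for every $m\geq1$,
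\[
\E f(W_n)=\E f(Z)+\sum_{l=1}^m\frac{c_l(n)}{n^l}+O(n^{-m-1}),
\]
where each $c_l(n)$ is bounded and depends only on the coset $nb+H$.
\end{theorem}

\begin{proof}
Put $\delta=n^{-1/2}$ and $F_j=fP_j\phi$. By (\ref{local}), with $q$ large,
\begin{equation}\label{sumj}
\E f(W_n)=\sum_{j=0}^{2m+1}\delta^j|H|\,\delta^d\sum_{x\in nb+H}F_j(\delta x)+O(\delta^{2m+2}).
\end{equation}

Add hyperplanes of the same kind until all chambers are pointed. Triangulate one chamber from each opposite pair, and reflect the result. This covers $\R^d$ by finitely many pairs $\pm C$ of simplicial cones with disjoint interiors, each generated by vectors of $H$. By continuity, $f$ is a polynomial on each closed cone. Fix $y$ outside the hyperplanes spanned by the facets of the cones. Assign each $x\in\R^d$ to the unique cone whose interior contains $x+ty$ for all small $t>0$.

Let $C$ have generators $v_1,\ldots,v_d\in H$, and write $y=\sum_iy_iv_i$. The set $nb+H$ is a union of finitely many cosets of $\bigoplus_i\Z v_i$. In one such coset, the points assigned to $C$ and to $-C$ are, respectively,
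\[
\sum_i(a_i+k_i)v_i\qquad\text{and}\qquad-\sum_i(1-a_i+k_i)v_i,\qquad k\in\{0,1,2,\ldots\}^d.
\]
Here $a_i\in[0,1)$ if $y_i>0$, and $a_i\in(0,1]$ if $y_i<0$. The vector $a$ depends only on the coset.

Let $G\in\mathcal S$ agree with $F_j(\sum_it_iv_i)$ for $t\in[0,\infty)^d$. For a Schwartz function $g$ of one variable, the Euler--Maclaurin formula gives
\[
\delta\sum_{k\geq0}g(\delta(a+k))=\int_0^\infty g\dd t-\sum_{l=1}^M\frac{\delta^l}{l!}B_l(a)g^{(l-1)}(0)+O(\delta^{M+1}),
\]
uniformly over $a\in[0,1]$ and over bounded sets of $g$. Applying it in each coordinate, we obtain
\[
\delta^d\sum_kG(\delta(a+k))=\sum_{|\alpha|\leq M}\delta^{|\alpha|}\ell_\alpha(G)\prod_{i=1}^dB_{\alpha_i}(a_i)+O(\delta^{M+1}),
\]
where the linear functionals $\ell_\alpha$ depend on neither $a$ nor $\delta$.

For the cone $-C$, we replace $G$ by $(-1)^jG$ and each $a_i$ by $1-a_i$. Since $B_l(1-a)=(-1)^lB_l(a)$, the term indexed by $\alpha$ is multiplied by $(-1)^{j+|\alpha|}$. This term enters (\ref{sumj}) with the power $\delta^{j+|\alpha|}$, so all odd powers cancel between $C$ and $-C$. The terms with $j=0$ and $\alpha=0$ sum to $\int f\phi\dd x$. The remaining coefficients are bounded and depend only on $nb+H$, as required.
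\end{proof}

\section{Application to norms and to multinomial statistics}

We now return to the statistics of Section 1.1. Each is an even function of $W_n$, so the term containing $P_1$ vanishes.

\subsection{Norms}

\begin{theorem}\label{thmnorm}
Let $g$ be a norm on $\R^d$, and suppose that $\E|X|^4<\infty$. Then
\[
\E g(W_n)=\E g(Z)+\frac1n\bigg(\E[g(Z)P_2(Z)]-\frac12\sum_{\theta\in\Theta}h_\theta^2B_2(\{na_\theta\})J_g(\theta)\bigg)+o(n^{-1}).
\]
If $d\geq2$ and $g$ is differentiable away from the origin, then the sum vanishes, whatever the distribution of $X$.
\end{theorem}

\begin{proof}
The expansion is Theorem \ref{hom} with $q=1$. Suppose that $d\geq2$ and that $g$ is differentiable on $\R^d\setminus\{0\}$. By convexity, its gradient is continuous there. In (\ref{cutoff}) we may subtract the constant vector $\nabla g(x)$ from $\nabla g$. This gives $\Delta g(B(x,\delta))=o(\delta^{d-1})$, uniformly over $x$ in a compact set avoiding the origin. Covering a compact part of $\theta^\perp\setminus\{0\}$ by $O(\delta^{1-d})$ balls shows that it is null for $\Delta g$. The origin is null by (\ref{mass}). Hence $J_g(\theta)=0$ for every $\theta$.
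\end{proof}

\subsection{The discrete total variation statistic}

The centred vector of counts is a sum of $n$ i.i.d.\ bounded vectors in $E=\{x\in\R^r:\sum_jx_j=0\}$. Their covariance matrix $\mathrm{diag}(p)-pp^T$ is non-singular on $E$. Fix a linear isomorphism $\Sigma^{1/2}:\R^{r-1}\to E$ such that $Y=\Sigma^{1/2}Z$ has this covariance matrix, and let $X$ be the preimage of a summand. Then
\[
n^{-1/2}(N-np)=\Sigma^{1/2}W_n,\qquad\Sigma^{1/2}H=E\cap\Z^r.
\]
We may take $\Sigma^{1/2}b=(1,0,\ldots,0)^T-p$. If the $p_j$ are rational with common denominator $L$, then the coset $nb+H$ has period $L$ in $n$. Put
\[
T=\sum_{\{j,k\}\in\mathcal E}|Y_j-Y_k|,\qquad\sigma_{jk}^2=\mathrm{Var}(Y_j-Y_k)=p_j+p_k-(p_j-p_k)^2.
\]

\begin{theorem}\label{thmdtv}
Let $r\geq3$, let $T_n$ be given by (\ref{dtv}), and let $q$ be a positive integer. Then
\begin{equation}\label{dtvexp}
\E\Big(\frac{T_n}{\sqrt n}\Big)^q=\E T^q+\frac{\beta_q(n)}n+o(n^{-1}),
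\end{equation}
where
\[
\beta_q(n)=\E[T^qP_2(Z)]-\frac q{\sqrt{2\pi}}\sum_{\{j,k\}\in\mathcal E}\frac{B_2(\{n(p_j-p_k)\})}{\sigma_{jk}}\,\E[T^{q-1}\mid Y_j=Y_k].
\]
If the $p_j$ are rational with common denominator $L$, then (\ref{dtvexp}) continues to a complete expansion in integer powers of $n^{-1}$, with coefficients of period $L$.

Under the uniform null, $\beta_q(n)$ does not depend on $n$. The skewness $\gamma_1$ and the excess kurtosis $\gamma_2$ then satisfy
\begin{equation}\label{skew}
\gamma_i(T_n)=\gamma_i(T)+\frac{\alpha_i}n+O(n^{-2}),\qquad i=1,2,
\end{equation}
where the constants $\alpha_i$ depend only on the graph.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item For the path, (\ref{skew}) proves the rate reported in \cite{be} for every $r\geq3$. It also shows that the residue of $n$ modulo $r$ cannot affect either quantity before order $n^{-2}$.

\item The case $r=2$ differs for a simple reason. One trial then changes $N_1-N_2$ by $\pm1$, so the span is $2$, and the Bernoulli polynomial is evaluated at $\{n/2\}$ under the uniform null. This accounts for the dependence on parity found in \cite{be}.
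\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmdtv}]
For each edge, write $Y_j-Y_k=\sigma_{jk}\ip{\theta_{jk}}Z$, where $\theta_{jk}$ is a unit vector. Then $T_n/\sqrt n=g(W_n)$, where
\[
g(x)=\sum_{\{j,k\}\in\mathcal E}\sigma_{jk}|\ip{\theta_{jk}}x|.
\]
The function $f=g^q$ is convex, even and homogeneous of degree $q$. It is a polynomial on each chamber cut out by the hyperplanes $\theta_{jk}^\perp$. These hyperplanes are distinct and are spanned by vectors of $H$.

Away from the hyperplanes, $\Delta f$ is absolutely continuous, so $J_f(\theta)=0$ unless $\theta=\pm\theta_{jk}$ for some edge. Across $\theta_{jk}^\perp$, the normal derivative of $f$ jumps by $2q\sigma_{jk}g^{q-1}$. Therefore
\[
J_f(\theta_{jk})=\frac{2q\sigma_{jk}}{\sqrt{2\pi}}\,\E[T^{q-1}\mid Y_j=Y_k].
\]
As $r\geq3$, one trial changes $N_j-N_k$ by each of $-1$, $0$ and $1$ with positive probability. Thus $\theta_{jk}$ is a lattice direction with $h_\theta=1/\sigma_{jk}$ and $a_\theta=p_k-p_j$. Since $B_2(\{-x\})=B_2(\{x\})$, Theorem \ref{hom} gives (\ref{dtvexp}).

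For rational $p$, Theorem \ref{all} gives a complete expansion whose coefficients have period $L$. The sequence $c_1(n)-\beta_q(n)$ is periodic and tends to zero, so it vanishes identically.

Under the uniform null, every Bernoulli factor equals $B_2(0)=\frac16$. The first four moments of $T_n/\sqrt n$ are therefore $\E T^q+\beta_q/n+O(n^{-2})$, with $\beta_q$ constant. Since $\mathrm{Var}\,T>0$, skewness and kurtosis are smooth functions of these moments near their limits, and (\ref{skew}) follows.
\end{proof}

\subsection{The empirical Wasserstein distance}

Suppose that the cells carry a metric, and let $D_n$ be the $1$-Wasserstein distance between $N/n$ and $p$. For a set $S$ of cells, write $p(S)=\sum_{j\in S}p_j$.

\begin{theorem}\label{thmwass}
Let $r\geq2$. There are constants $\kappa_0$, $\kappa_1$ and $\kappa_S\geq0$, depending only on $p$ and the metric, such that
\[
\sqrt n\,\E D_n=\kappa_0+\frac1n\bigg(\kappa_1-\sum_{\emptyset\neq S\subseteq\{1,\ldots,r-1\}}\kappa_SB_2(\{np(S)\})\bigg)+o(n^{-1}).
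\]
Moreover, $\sqrt n\,\E D_n$ has a complete expansion in integer powers of $n^{-1}$, with bounded coefficients that depend only on the fractional parts of $np_1,\ldots,np_r$.
\end{theorem}

\begin{proof}
For $x\in E$, let $g(x)$ be the least cost of a non-negative flow with divergence $x$ on the complete directed graph, with the metric as cost. Then $g$ is a norm on $E$, and $\sqrt nD_n=g(\Sigma^{1/2}W_n)$.

The bases of this linear programme are oriented spanning trees. The flow on an edge of a tree is $\sum_{j\in S}x_j$, where $S$ is one of the two components left when that edge is removed. The signs of these sums are constant on each chamber of the hyperplanes $\sum_{j\in S}x_j=0$. A basis that is optimal at one point of a chamber therefore stays feasible, and hence optimal, throughout the chamber. It follows that $g$ is linear on each chamber.

Each of the hyperplanes is spanned by vectors of $E\cap\Z^r$. Its normal is a lattice direction with $a_\theta=-p(S)$, because one trial contributes $0$ or $1$ to $\sum_{j\in S}N_j$. The two assertions now follow from Theorems \ref{thmnorm} and \ref{all}.
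\end{proof}

\end{document}
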